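\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\wX}{\widehat X}
\newcommand{\ob}{\overline B}
\newcommand{\pB}{\partial B}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hulls with dense invertibles]{A short construction of hulls with\\ dense invertibles, large Gleason parts,\\ and bounded point derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Izzo's theorem that the unit sphere in $\C^N$ ($N\geq 2$) contains a compact set $X$ such that the invertible elements are dense in $P(X)$, while $\wX\setminus X$ has positive volume and contains a large subset of a Gleason part carrying nonzero bounded point derivations. The main tools are the maximum principle and Runge's theorem in one variable. The same lemmas yield Izzo's two companion theorems, on larger Gleason parts for $N\geq 3$ and on rational hulls.
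\end{abstract}

\maketitle

\section{Introduction}

Gabriel Stolzenberg \cite{Stol} discovered that the polynomial hull $\wX$ of a compact set $X\subset\C^N$ can be larger than $X$ without containing an analytic disc. Garth Dales and Joel Feinstein \cite{DF} showed that for such a set the algebra $P(X)$ can even have \emph{dense invertibles}, meaning that its invertible group is dense. Weaker traces of analyticity may or may not survive in these hulls. Brian Cole, Swarup Ghosh, and Alexander Izzo \cite{CGI} gave an example with neither nontrivial Gleason parts nor nonzero bounded point derivations, and Izzo \cite{I} gave examples with an abundance of both. The purpose of this paper is to give a simple proof of Izzo's result, in the following form. We write $B$ for the open unit ball of $\C^N$ and $m$ for Lebesgue measure.

\begin{theorem}\label{main}
Let $N\geq 2$ and $0<\varepsilon<m(B)$. There is a compact set $X\subset\pB$ with the following properties:
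\begin{enumerate}
\item[(i)] $m(\wX\setminus X)\geq m(B)-\varepsilon$;
\item[(ii)] $P(X)$ has dense invertibles;
\item[(iii)] some Gleason part for $P(X)$ contains a set $P\subset\wX\setminus X$ of positive $2(N-1)$-dimensional Hausdorff measure;
\item[(iv)] $P(X)$ has $N-1$ linearly independent bounded point derivations at every point of $P$.
\end{enumerate}
\end{theorem}

Since $2(N-1)\geq 2$, this contains the main theorem \cite[Theorem~1.1]{I}, which asserts positive volume in (i), positive $2$-dimensional measure in (iii), and one nonzero derivation in (iv). It also contains \cite[Theorem~1.2]{I}, which gives (ii)--(iv) without (i). A few more lines give the corresponding result for rational hulls \cite[Theorem~1.3]{I}, which strengthened an example of Richard Basener \cite{Bas}.

\begin{theorem}\label{rational}
Let $N\geq 2$. There is a compact set $X\subset\pB$ with the following properties:
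\begin{enumerate}
\item[(i)] $R(X)$ has dense invertibles;
\item[(ii)] some Gleason part for $R(X)$ contains a set $P\subset h_r(X)\setminus X$ with $m(P)>0$;
\item[(iii)] the bounded point derivations on $R(X)$ at any point of $P$ form a space of dimension $N$.
\end{enumerate}
\end{theorem}

We keep Izzo's plan, which is to put a graph over a Swiss cheese inside a hull of the kind built by Julien Duval and Norman Levenberg \cite{DL}. In the proof of \cite[Theorem~1.1]{I}, the derivations come from a Swiss cheese such as Andrew Browder's (see \cite{Wer}), and the Gleason part comes from Wilken's theorem \cite{Wil} and Bishop's peak point criterion. The graph is supplied by a smooth version of the theorem of Hoffman, Bishop, and Rossi on generators (see \cite{Rossi,Bas}). Sard's theorem then provides zero-free polynomials, a set of positive volume is adjoined by Kallin's lemma, and the construction of \cite{DL} is invoked. The two companion theorems depend on a harder construction in several variables, whose proof was corrected in \cite{II} by a considerably longer induction. Izzo remarks in \cite{II} that simpler means should suffice for those two theorems.

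None of these results is assumed here. Two ideas account for the saving. First, the Swiss cheese is defined, in any dimension, by a single inequality $\dist(z,Q)\leq W(z)$, where $W$ is a product of small powers of moduli of polynomials. One application of the maximum principle to a difference quotient then gives both the Gleason part and the derivations. Second, the graph is allowed to move while the hull is being built. An explicit perturbation of the graph makes a multiple of any prescribed polynomial from a dense family have positive real part on it. After that, Runge's theorem removes the zero set of the polynomial while keeping the graph and nearly all of the volume. We never have to show that the graph is smooth or polynomially convex, or to identify its algebra.

Section~2 fixes notation. Section~3 contains the form of the Duval--Levenberg construction that we need, and Section~4 contains the Swiss cheese. The theorems are proved in Section~5.

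\section{Preliminaries}

For $X\subset\C^N$ compact, $\|\cdot\|_X$ is the supremum norm on $X$. The algebras $P(X)$ and $R(X)$ are the closures in this norm of the polynomials and of the quotients of polynomials with denominator zero-free on $X$. Their maximal ideal spaces are, respectively,
\begin{align*}
\wX&=\{x\in\C^N: |p(x)|\leq\|p\|_X \text{ for every polynomial } p\},\\
h_r(X)&=\{x\in\C^N: p(x)\in p(X) \text{ for every polynomial } p\}.
\end{align*}
Two characters $\phi,\psi$ of a uniform algebra belong to the same \emph{Gleason part} when $\|\phi-\psi\|<2$. A \emph{bounded point derivation} at $\phi$ is a bounded linear functional $d$ with $d(fg)=d(f)\phi(g)+\phi(f)d(g)$ for all $f,g$. See \cite{Bro} for these notions.

We denote by $\sP_n$ the countable set of \emph{nonzero} polynomials on $\C^n$ with coefficients in $\Q(i)$.

Recall that $\log|s|$ is locally integrable for every nonzero polynomial $s$, and that the zero set of a nonzero real polynomial has measure zero. Runge's theorem says that a function holomorphic near a compact planar set with connected complement is a uniform limit of polynomials on that set.

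When $N\geq2$, a level set of a polynomial on $\C^N$ is a variety with no isolated points. The maximum principle on varieties \cite[Chapter~III]{GR} therefore gives the following standard fact.

\begin{lemma}\label{max}
Let $f$ and $F$ be polynomials on $\C^N$, $N\geq2$, and let $x\in\ob$. There is a point $x'\in\pB$ with $f(x')=f(x)$ and $|F(x')|\geq|F(x)|$.
\end{lemma}

\section{A variant of the construction\\ of Duval and Levenberg}

In this section $N\geq 2$. For a polynomial $f$ on $\C^N$, put
\[
Y(f)=\{x\in\ob:|\Re f(x)|\geq1\},\qquad U(f)=\{x\in B:|\Re f(x)|>1\}.
\]
Duval and Levenberg obtain their hull as a decreasing intersection of inverse images of half-planes; see also \cite[Section~3]{I} and the generalization in \cite{Isp}. We use complements of strips instead, because the inverse image of a thin strip has small volume in $B$. Strips are used for that reason in \cite[Lemma~4.2]{I} and \cite[Lemma~3.2]{II}.

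\begin{lemma}\label{hull}
Suppose that $Y(f_1)\supset Y(f_2)\supset\cdots$ and that $Y=\bigcap_j Y(f_j)$ is nonempty. Then $X=Y\cap\pB$ satisfies $\wX=Y$.
\end{lemma}

\begin{proof}
Clearly $\wX\subset\ob$. Suppose that $|\Re f_j(x)|<1$. The set $f_j(X)$ is covered by two closed rectangles, one in $\{\Re\zeta\leq-1\}$ and one in $\{\Re\zeta\geq1\}$. By Runge's theorem some polynomial $v$ is close to $0$ on these rectangles and close to $1$ at $f_j(x)$, and $v\circ f_j$ shows that $x\notin\wX$. Thus $\wX\subset Y$.

Conversely, let $x\in Y$ and let $F$ be a polynomial. Lemma~\ref{max} gives points $x_j\in Y(f_j)\cap\pB$ with $|F(x_j)|\geq|F(x)|$. Every cluster point of $(x_j)$ lies in $X$, so $|F(x)|\leq\|F\|_X$.
\end{proof}

\begin{lemma}\label{cut}
Let $f$ and $h$ be polynomials, and let $E\subset U(f)$ be a compact set on which $\Re h$ has no zeros. Then there is a polynomial $\tilde f$ such that
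\[
E\subset U(\tilde f)\qquad\text{and}\qquad Y(\tilde f)\subset Y(f)\setminus h^{-1}(0).
\]
\end{lemma}

\begin{proof}
Multiplying $h$ by a positive constant, we may assume that $|\Re h|\geq2$ on $E$. Let $S=\{\zeta\in\C:|\Re\zeta|\leq1\}$. Cover $f(\ob)\cap S$ by a closed rectangle contained in $S$, and cover $f(E)$ by two closed rectangles disjoint from $S$, one on each side. Runge's theorem gives a polynomial $v$ with $|v|<1/\|h\|_{\ob}$ on the first rectangle and $|v-1|<1/\|h\|_{\ob}$ on the other two. Set
\[
\tilde f=h\cdot(v\circ f).
\]
On $E$ we have $|\tilde f-h|<1$, so $|\Re\tilde f|>1$. On $\ob\setminus Y(f)$ we have $|\tilde f|<1$, and on $h^{-1}(0)$ we have $\tilde f=0$.
\end{proof}

\section{A Swiss cheese with a Gleason part\\ of positive measure}

The next lemma takes the place of the Swiss cheeses of \cite{I} and \cite{II}. Those have a Gleason part of full measure, but positive measure is all that we need. The weight $W_k$ below plays the role of the auxiliary factor in a Phragm\'en--Lindel\"of argument.

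\begin{lemma}\label{cheese}
Let $n\geq1$ and $\Delta=\{z\in\C^n:\|z\|\leq1/2\}$. There are compact sets $Q\subset L\subset\Delta$ and a constant $C$ such that $m(Q)>0$, no member of $\sP_n$ has a zero on $L$, and
\begin{equation}\label{est}
|f(x)-f(y)|\leq\|f\|_L,\qquad
\Bigl|\frac{\partial f}{\partial z_l}(x)\Bigr|\leq C\|f\|_L
\end{equation}
whenever $f$ is holomorphic near $L$, $x,y\in Q$, and $1\leq l\leq n$.
\end{lemma}

\begin{proof}
List as $s_1,s_2,\ldots$ the members of $\sP_n$ that are bounded by $1$ on $\Delta$. Every member of $\sP_n$ is a constant multiple of one of these. Choose $c_j>0$ so small that $\sum_j c_j\int_\Delta\log|s_j|\,dm>-\infty$. On $\Delta$ the continuous functions
\[
W_k=\tfrac14\,|s_1|^{c_1}\cdots|s_k|^{c_k}
\]
decrease to a function $W$ with integrable logarithm, so $W>0$ almost everywhere. Hence there are $\alpha>0$ and a compact set $Q\subset\{\|z\|\leq1/4\}$ of positive measure on which $W\geq\alpha$. Passing to a subset, we may assume that $Q$ has diameter at most $\alpha/2$. Define
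\[
L_k=\{z\in\Delta:\dist(z,Q)\leq W_k(z)\},\qquad L=\bigcap_k L_k.
\]
The sets $L_k$ are compact, decrease with $k$, and contain $Q$. If $s_j$ vanished at a point $z\in L$, then $W_j(z)=0$ would force $z\in Q$, where $W_j\geq\alpha$. So no member of $\sP_n$ has a zero on $L$. Note also that
\begin{equation}\label{bdry}
W_k(z)\leq\dist(z,Q)\qquad\text{for } z\in\partial L_k.
\end{equation}
Indeed, equality holds unless $\|z\|=1/2$, and in that case $W_k(z)\leq1/4\leq\dist(z,Q)$.

Now let $f$ be holomorphic near $L$ with $\|f\|_L<1$. By compactness there is a $k$ such that $f$ is holomorphic near $L_k$ and $|f|<1$ on $L_k$. Fix $x\in Q$ and a unit vector $e\in\C^n$. The function
\[
G(t)=\frac{f(x+te)-f(x)}{t},
\]
with its singularity at $0$ removed, is holomorphic near the compact set $K=\{t\in\C:x+te\in L_k\}$. For $t\in\partial K$, inequality (\ref{bdry}) gives $W_k(x+te)\leq|t|$, and hence
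\[
|G(t)|\,W_k(x+te)\leq2.
\]
The left side is a product of positive powers of moduli of holomorphic functions, so it is subharmonic, and the inequality holds throughout $K$. Thus $|G(t)|\leq2/\alpha$ whenever $x+te\in Q$. Since $e$ is arbitrary, we get $|f(y)-f(x)|\leq(2/\alpha)\|y-x\|\leq1$ for $y\in Q$. Taking $t=0$, we get $|(\partial f/\partial z_l)(x)|\leq2/\alpha$. By homogeneity, (\ref{est}) holds with $C=2/\alpha$.
\end{proof}

\begin{corollary}\label{transfer}
Let $Q$ and $L$ be as in Lemma~\ref{cheese}. Let $A$ be a uniform algebra, and let $T:A\to R(L)$ be a norm-decreasing unital homomorphism whose range contains $z_1,\ldots,z_n$. Then the characters $\phi_x(F)=(TF)(x)$, $x\in Q$, lie in one Gleason part for $A$, and there are $n$ linearly independent bounded point derivations at each of them.
\end{corollary}

\begin{proof}
The first inequality in (\ref{est}) extends by continuity to $R(L)$ and gives $\|\phi_x-\phi_y\|\leq1$. By the second, $f\mapsto(\partial f/\partial z_l)(x)$ extends to a bounded point derivation $d_l$ on $R(L)$ at $x$. The functionals $d_l\circ T$ are bounded point derivations at $\phi_x$. Evaluating them on preimages of $z_1,\ldots,z_n$ shows that they are independent.
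\end{proof}

\section{Hulls with dense invertibles}

We begin with polynomial hulls. Put $n=N-1$, write the points of $\C^N$ as $(z,w)\in\C^n\times\C$, and fix $Q\subset L\subset\C^n$ as in Lemma~\ref{cheese}. Let $\sF$ be the field of rational functions of $z$ with coefficients in $\Q(i)$. A nonzero element of $\sF$ is a quotient of two members of $\sP_n$, so it belongs to $R(L)$ and has no zeros on $L$. For a function $g$ on $L$, let
\[
\Gamma(g)=\{(z,g(z)):z\in L\}.
\]
The idea of adding a small multiple of a reciprocal in the next lemma comes from the theorem of Hoffman, Bishop, and Rossi \cite{Rossi}.

\begin{lemma}\label{move}
Let $g\in\sF$ and $p\in\sP_N$. There exist $\tilde g\in\sF$, with $\|\tilde g-g\|_L$ as small as desired, and a polynomial $h$ divisible by $p$, such that $\Re h>0$ on $\Gamma(\tilde g)$.
\end{lemma}

\begin{proof}
As a nonzero polynomial in $w$ over the field $\sF$, the polynomial $p$ has only finitely many roots in $\sF$. After adding a small rational constant to $g$, we may therefore assume that $r(z)=p(z,g(z))$ is a nonzero element of $\sF$. Write $g=a/b$ with $a$ a polynomial and $b\in\sP_n$. For rational $\delta>0$ set
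\[
g_\delta=g+\frac{\delta}{br}\in\sF,\qquad h(z,w)=\bigl(b(z)w-a(z)\bigr)\,p(z,w).
\]
Since $b$ and $r$ have no zeros on $L$, as $\delta\to0$ we have $g_\delta\to g$ and
\[
\frac{h(z,g_\delta(z))}{\delta}=\frac{p(z,g_\delta(z))}{p(z,g(z))}\longrightarrow1,
\]
both uniformly on $L$. Take $\tilde g=g_\delta$ with $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p_1,p_2,\ldots$ be an enumeration of $\sP_N$. We choose polynomials $f_j$ on $\C^N$ and functions $g_j\in\sF$ such that
\begin{enumerate}
\item[(a)] $\Gamma(g_j)\subset U(f_j)$ and $m(U(f_j))>m(B)-\varepsilon$, for $j\geq0$;
\item[(b)] $\|g_j-g_{j-1}\|_L<2^{-j-1}$, for $j\geq1$;
\item[(c)] $Y(f_j)\subset Y(f_{j-1})\setminus p_j^{-1}(0)$, for $j\geq1$.
\end{enumerate}
Start with $f_0=2$ and $g_0=0$, and suppose that $f_{j-1}$ and $g_{j-1}$ have been chosen. Since $U(f_{j-1})$ is open, Lemma~\ref{move} gives $g_j$ satisfying (b) and a polynomial $h$ divisible by $p_j$ such that $\Gamma(g_j)$ lies in the open set
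\[
\Omega=U(f_{j-1})\setminus\{\Re h=0\}.
\]
In particular $\Re h$ is not identically zero, so $m(\Omega)=m(U(f_{j-1}))$. Choose a compact set $E$ with $\Gamma(g_j)\subset E\subset\Omega$ and $m(E)>m(B)-\varepsilon$. Lemma~\ref{cut}, applied to $f_{j-1}$, $h$, and $E$, gives $f_j$ satisfying (a) and (c). This completes the induction.

Put $X=\pB\cap\bigcap_jY(f_j)$. By (a) and (c) the set $\bigcap_jY(f_j)$ has measure at least $m(B)-\varepsilon$, and by Lemma~\ref{hull} it equals $\wX$. Since $m(X)=0$, this proves (i). By (c), each $p_j$ is zero-free on $\wX$ and hence invertible in $P(X)$. The $p_j$ are dense in $P(X)$, so (ii) holds.

By (b), the $g_j$ converge uniformly on $L$ to a function $g\in R(L)$ with $\|g\|_L\leq1/2$. Thus $\Gamma(g)\subset B$. The closed set $Y(f_j)$ contains $\Gamma(g_k)$ for all $k\geq j$, and so contains $\Gamma(g)$. Therefore $\Gamma(g)\subset\wX\setminus X$. It follows that the formula
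\[
(TF)(z)=F(z,g(z)),
\]
for polynomials $F$, extends to a norm-decreasing unital homomorphism $T:P(X)\to R(L)$ whose range contains $z_1,\ldots,z_n$. Let
\[
P=\{(z,g(z)):z\in Q\}.
\]
By Corollary~\ref{transfer}, the set $P$ lies in one Gleason part for $P(X)$ and satisfies (iv). Finally, $P$ projects onto $Q$, so it has positive $2n$-dimensional Hausdorff measure. This proves (iii).
\end{proof}

For rational hulls no induction is needed. The product of powers used below is a closed form of the device in \cite[Lemma~3.5]{I}, which builds on an argument of John Wermer.

\begin{proof}[Proof of Theorem~\ref{rational}]
Now take $Q\subset L\subset B$ from Lemma~\ref{cheese} with $n=N$. Let $p_1,p_2,\ldots$ be the members of $\sP_N$ that are bounded by $1$ on $\ob$. Each is bounded away from zero on $L$, so there are rational numbers $\beta_j>0$ such that
\[
V_k=|p_1|^{\beta_1}\cdots|p_k|^{\beta_k}\geq1/2\quad\text{on $L$, for every $k$}.
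\]
The compact sets $X_k=\pB\cap\{V_k\geq1/2\}$ decrease. Let $X$ be their intersection.

Let $x\in L$ and let $f$ be a polynomial. A positive power of $V_k$ is the modulus of a polynomial, so Lemma~\ref{max} gives $x_k\in X_k$ with $f(x_k)=f(x)$. Passing to a cluster point shows that $f(x)\in f(X)$. Thus $L\subset h_r(X)\setminus X$.

No member of $\sP_N$ has a zero on $X$. Hence the quotients of members of $\sP_N$, which are dense in $R(X)$, are invertible, and (i) holds. Apply Corollary~\ref{transfer} to the map $R(X)\to R(L)$ that restricts Gelfand transforms to $L$. With $P=Q$ this gives (ii), and it gives $N$ independent bounded point derivations at each point of $P$. There cannot be more, since a bounded point derivation on $R(X)$ is determined by its values on the $N$ coordinate functions.
\end{proof}

\end{document}
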